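\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,bm,braket,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{{\sf W}}
\allowdisplaybreaks

\title{An Exponential Hierarchy of Multiparty Entanglement\\ for Computation over a Quantum MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The HM-QMAC problem involves $S$ servers that hold streams of $n$-bit blocks, and a receiver who must answer a hidden matching query about the sum of each set of blocks. Subsets of servers $\cE(1),\dots,\cE(T)$, called cliques, share independent quantum systems of unlimited size. Each server encodes all of its subsystems jointly into one quantum message, and the receiver measures all messages jointly. For every entanglement distribution map $\cE$, the feasible region of download costs is characterized within a factor $O(\log n)$, when any fixed fraction $\epsilon\in(0,1/2)$ of wrong answers is tolerated. Up to this factor, the capacity in answers per qubit is $n^{-\min\{1/2,\,1-1/\tau\}}$, where $\tau$ is the fractional number of cliques needed to cover the servers. For example, if every set of $\beta$ servers is a clique, the exponent is $\min\{1/2,\,1-\beta/S\}$. In particular, for every $S\geq 2$ there is a task that $S$-party entanglement solves without error with $\log n$ qubits per server, while unlimited $(S-1)$-party entanglement requires $\Omega(n^{1/S})$ qubits per answer at every batch size. The case of pairwise entanglement answers a question of Chakraborty, Banik and de Wolf. The converse rests on a Finner-type inequality for fidelities, and the matching scheme uses weakly excited GHZ states.
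\end{abstract}

\section{Introduction}
One way to measure multiparty entanglement is by the communication it saves. Yao and Jafar \cite{YJ} developed this view for the quantum multiple access channel (QMAC). In their $\Sigma$-QMAC, cliques of servers share quantum systems, and a receiver, Alice, recovers the sum of the servers' data. They found the capacity for every arrangement of cliques, and showed that for each $S\neq3$ some instance needs entanglement among all $S$ servers to reach its fully entangled capacity.

Their results leave the size and the robustness of this phenomenon open. The whole gain from entanglement in the $\Sigma$-QMAC is at most a factor of $2$, and three-party entanglement never improves on pairwise entanglement. Moreover, the systems of different cliques must be encoded and measured separately. This restriction is imposed because joint operations can fuse small entangled states into larger ones. The underlying question is therefore the following. \emph{If every $S-1$ servers share as much entanglement as they like, and may process it in any way, how much can $S$-party entanglement still save?}

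We show that the saving is exponential for every $S$, and that it persists at the level of capacity. We keep the sum, but Alice now needs only one bit about it, specified by a hidden matching query \cite{BJK,GKKRW,CBW}. In the simplest version the servers hold $n$-bit blocks, Alice holds a pairing of the $n$ positions, and she must report the parity of the sum on any one of her pairs. We call this setting the HM-QMAC. Its capacity is sensitive to the whole arrangement of cliques, and we determine it within a logarithmic factor for every arrangement.

\section{Significance of the HM-QMAC and relationship to prior works}
\subsection{Relationship to prior works}
{\bf Connection to the $\Sigma$-QMAC:} Entanglement distribution maps and the capacity formulation are taken from \cite{YJ}. Subsequent work on the QMAC treats vector linear computation \cite{YJ2,Hu,Meng}, with stabilizer schemes that gain at most a factor of $2$. An unbounded gain for a two-server partial function appears in \cite[Appendix A]{YJ}. It compares entanglement with no entanglement.

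\medskip\noindent{\bf Connection to Hidden Matching:} The hidden matching problem is due to Bar-Yossef, Jayram and Kerenidis \cite{BJK}, and its Boolean version was analyzed by Gavinsky et al.\ \cite{GKKRW}. Exponential savings from entanglement between two senders go back to \cite{GKRW}. The closest work is that of Chakraborty, Banik and de Wolf \cite{CBW}, who formulated the multi-sender problems. They show that a GHZ state solves them with $O(\log n)$ communication per sender, and that the Boolean problem needs $\Omega(\sqrt n)$ qubits without entanglement. They ask whether a polynomial lower bound survives when three or more senders share pairwise entanglement. Their bound also does not cover unlimited entanglement between each sender and the receiver. Theorem \ref{thm:main} settles both cases.

\medskip\noindent{\bf Connection to Network Nonlocality:} Sources that each miss a party cannot reproduce GHZ correlations \cite{CWR}, and some pseudotelepathy games require multipartite entanglement \cite{BCL}. These results concern strategies without communication. Finner's inequality \cite{Finner} limits the correlations that independent classical sources can produce. Renou et al.\ \cite{Renou} proved it for bipartite quantum sources, and an extension to general sources is stated in \cite{Luo}. We prove the form that we need in Lemma \ref{lem:finner}.

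\medskip\noindent{\bf Connection to Fourier Methods:} Following \cite{GKKRW,CBW}, we bound the Fourier coefficients of the received state, and like \cite{CBW} we use the matrix hypercontractive inequality of Ben-Aroya, Regev and de Wolf \cite{BRW}. For unentangled servers these coefficients factor across the servers. The main new step, Lemma \ref{lem:fid}, replaces this factorization by an inequality that holds for any arrangement of cliques and does not involve their dimensions.

\subsection{Significance of Key Assumptions}
Our model gives the servers more freedom than that of \cite{YJ}. They may fuse the systems of different cliques, and they pay only for what they send, so the shared systems may be arbitrarily large. Common randomness is free, and Alice may hold a part of every clique's system. Each of these freedoms strengthens the converse. Our schemes give Alice no prior entanglement.

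The servers do not communicate with one another. This is essential, since otherwise one server could distribute a GHZ state using $(S-1)\log n$ qubits. For the same reason, no lower bound method that also applies to interactive protocols can prove our converse.

\section{Overview of Contribution}
Theorem \ref{thm:main} describes the feasible download costs by a linear program. The solutions of the program give converse bounds, and the solutions of its dual give coding schemes. The resulting capacity depends on the fractional covering number $\tau(\cE)$, as Table \ref{tab:four} illustrates.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
Entanglement distribution map & $\tau$ & Qubits per answer\\\hline
$(\{1,2,3,4\})$ & $1$ & $O(\log n)$\\
all four triples & $4/3$ & $n^{1/4}$\\
$(\{1,2,3\},\{1,4\},\{2,4\},\{3,4\})$ & $5/3$ & $n^{2/5}$\\
$(\{1,2\},\{2,3,4\})$ & $2$ & $n^{1/2}$\\
all six pairs & $2$ & $n^{1/2}$\\
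$(\{1\},\{2\},\{3\},\{4\})$ & $4$ & $n^{1/2}$
\end{tabular}
\caption{Optimal download cost for $S=4$ and fixed $\epsilon\in(0,1/2)$, within a factor $O(\log n)$.}\label{tab:four}
\end{table}

The main consequences are as follows.
\begin{enumerate}
\item For every $S\geq2$, including $S=3$, entanglement among $S$ servers can be exponentially more useful than unlimited entanglement among every $S-1$ of them (Corollary \ref{cor:top}).
\item For a single task with $S$ servers, each increase of the clique size from $\lceil S/2\rceil$ up to $S$ multiplies the capacity by $n^{1/S}$, up to logarithmic factors (Corollary \ref{cor:sym}).
\item Entanglement gives an unbounded gain exactly when $\tau<2$ (Corollary \ref{cor:threshold}).
\item One map can replace another for all tasks only if each clique of the latter lies inside a clique of the former. Otherwise the loss is exponential for some task (Corollary \ref{cor:order}).
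\end{enumerate}

\noindent{\it Notation:} $[S]=\{1,\dots,S\}$, logarithms are to base $2$, and $h$ is the binary entropy function. $\|\cdot\|_p$ is the Schatten $p$-norm and $\|\cdot\|$ is the operator norm. $A\preceq B$ means that $B-A$ is positive semidefinite. The fidelity is ${\sf F}(\omega,\omega')=\|\sqrt\omega\sqrt{\omega'}\|_1$. For $x\in\mathbb F_2^N$ and $U\subset[N]$, $\chi_U(x)=(-1)^{\sum_{u\in U}x(u)}$. For a matrix-valued function $f$ on $\mathbb F_2^N$, $\widehat f(U)=\Ex_x[\chi_U(x)f(x)]$ with $x$ uniform. Asymptotic notation refers to $n\to\infty$ with $S$, $\cE$ and $\epsilon$ fixed.

\section{Problem Formulation}
\subsection{HM-QMAC}
Let $S\geq2$ and $n=2^m\geq4$. In instance $\ell$, Server $s$ holds a block $\W_s^{(\ell)}$ of $n$ bits, whose positions are indexed by $\mathbb F_2^m$. Let $\W^{(\ell)}=\sum_{s}\W_s^{(\ell)}$ be the sum over $\mathbb F_2$. For a pair of positions $e=\{i,j\}$, write $\W^{(\ell)}(e)=\W^{(\ell)}(i)+\W^{(\ell)}(j)$. For each instance Alice holds a query that the servers do not know. We consider two tasks, omitting the index $\ell$.

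\medskip\noindent{\bf Search task.} The query is a nonzero $a\in\mathbb F_2^m$. It defines the perfect matching $\mathcal M_a$ of all pairs $\{i,i+a\}$. Alice outputs a pair $e\in\mathcal M_a$ of her choice and a bit $c$. She is correct if $c=\W(e)$. There is no promise on the inputs.

\medskip\noindent{\bf Decision task.} The query consists of disjoint pairs $e_1,\dots,e_{n/4}$ and bits $v_1,\dots,v_{n/4}$. It is promised that for some bit $b$, $v_j=\W(e_j)+b$ for all $j$. Alice must output $b$. This is the partial Boolean function of \cite{CBW}.

\medskip An \emph{entanglement distribution map} $\cE$ is a list of nonempty cliques $\cE(1),\dots,\cE(T)\subset[S]$. Singletons are allowed, and every server belongs to at least one clique. The map $\cE^{(\beta)}$ lists all subsets of size $\beta$.

\subsection{Feasible Quantum Coding Schemes}
A scheme has a batch size $L$. For each $t\in[T]$, a system $\mathcal Q_t$ of any finite dimension is divided among the servers in $\cE(t)$ and Alice. The joint state is a tensor product over $t$ and is independent of the data and the queries. Server $s$ applies an arbitrary quantum channel, depending on its $L$ blocks, to all the subsystems it holds. The output is a message $\mathcal A_s$ of fixed dimension $2^{q_s}$. Alice performs an arbitrary measurement, depending on her $L$ queries, on the messages and her own subsystems, and outputs $L$ answers. The states, channels and measurement may also depend on common randomness that is independent of the data and the queries.

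\subsection{Feasible Region and Capacity}
Let $\epsilon\in[0,1/2)$. A cost tuple $\bm\Delta=(\Delta_1,\dots,\Delta_S)$ is \emph{$\epsilon$-feasible} if some scheme has $q_s\leq L\Delta_s$ for all $s$ and gives at most $\epsilon L$ wrong answers in expectation, for every valid choice of data and queries. Let $\cD_\epsilon(\cE)$ be the set of these tuples. The capacity is
\begin{align}
C_\epsilon(\cE)=\sup_{\bm\Delta\in\cD_\epsilon(\cE)}\Big(\sum_s\Delta_s\Big)^{-1}.
\end{align}
The case $\epsilon=0$ is exact computation, as in \cite{YJ}. The \emph{gain} of $\cE$ is $C_\epsilon(\cE)/C_\epsilon(\cE^{(1)})$.

\subsection{Fractional Covering Number}
The fractional covering number of $\cE$ is the common value of the dual linear programs
\begin{align}
\tau(\cE)=\min_{\bm y\geq0}\Big\{\sum_t y_t \;\Big|\; \sum_{t:\,s\in\cE(t)}y_t\geq1\ \forall s\Big\}
=\max_{\bm\eta\geq0}\Big\{\sum_s\eta_s\;\Big|\;\sum_{s\in\cE(t)}\eta_s\leq1\ \forall t\Big\}.
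\end{align}
If some clique equals $[S]$ then $\tau=1$. Otherwise the choice $\eta_s=1/(S-1)$ shows that $\tau\geq S/(S-1)$. By symmetry, $\tau(\cE^{(\beta)})=S/\beta$.

\section{Results}
Define
\begin{align}
\cP(\cE)&=\Big\{\bm\eta\in[0,\infty)^S\;\Big|\;\sum_{s\in\cE(t)}\eta_s\leq1\ \ \forall t\in[T],\quad\sum_{s\in[S]}\eta_s\leq2\Big\},\\
\cD^*(\cE)&=\Big\{\bm\Delta\in[1,\infty)^S\;\Big|\;\prod_{s\in[S]}\Big(\frac{\Delta_s}{n}\Big)^{\eta_s}\geq\frac1n\ \ \forall\bm\eta\in\cP(\cE)\Big\}.
\end{align}

\begin{theorem}[HM-QMAC]\label{thm:main}
The following hold for both tasks, every $\cE$ and every $n$.
\begin{enumerate}
\item[(a)] If $\epsilon\in[0,1/2)$ and $\bm\Delta\in\cD_\epsilon(\cE)\cap[1,\infty)^S$, then $\kappa\bm\Delta\in\cD^*(\cE)$, where $\kappa=384/(1-h(\epsilon))^3$.
\item[(b)] If $\epsilon\in(0,1/2)$ and $\bm\Delta\in\cD^*(\cE)$, then $(\kappa'\log n)\bm\Delta\in\cD_\epsilon(\cE)$, where $\kappa'$ depends only on $\epsilon,S,T$. This is achieved with $L=1$ and with no entanglement at Alice.
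\end{enumerate}
\end{theorem}
\noindent Part (a) is proved in Section \ref{sec:conv} and part (b) in Section \ref{sec:ach}. The corollaries below are proved in Appendix \ref{app:cor}.

\begin{corollary}[Capacity]\label{cor:cap}
Let $\theta=\min\{1/2,\,1-1/\tau(\cE)\}$. For both tasks, $C_\epsilon(\cE)=\Omega(n^{-\theta}/\log n)$ for $\epsilon\in(0,1/2)$. If $\tau(\cE)>1$, then $C_\epsilon(\cE)=O(n^{-\theta})$ for $\epsilon\in[0,1/2)$.
\end{corollary}

\begin{corollary}[Symmetric]\label{cor:sym}
For both tasks, $\beta<S$ and $\epsilon\in(0,1/2)$, the capacity $C_\epsilon(\cE^{(\beta)})$ equals $n^{-\min\{1/2,\,1-\beta/S\}}$ within a factor $O(\log n)$.
\end{corollary}
\noindent Taking $\beta=2$ answers the question of \cite{CBW}. With unlimited pairwise entanglement the cost is $n^{1/3}$ for three senders and $n^{1/2}$ for four or more, within a factor $O(\log n)$.

\begin{corollary}[Exponential gain of $S$-party entanglement]\label{cor:top}
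For the search task, every $S\geq2$ and every $\epsilon\in[0,1/2)$,
\begin{align}
C_0(\cE^{(S)})\geq\frac1{S\log n},\qquad C_\epsilon(\cE^{(S-1)})=O(n^{-1/S}).
\end{align}
\end{corollary}

\begin{corollary}[Threshold for a gain]\label{cor:threshold}
For the search task, if $\tau(\cE)\geq2$ then $C_\epsilon(\cE)=\Theta(n^{-1/2})$ for every $\epsilon\in[0,1/2)$, and an exact classical scheme attains this order. If $\tau(\cE)<2$ and $\epsilon\in(0,1/2)$, the gain is $\Omega(n^{1/\tau(\cE)-1/2}/\log n)$.
\end{corollary}

\begin{corollary}[No clique can be replaced]\label{cor:order}
Let $\cE,\cE'$ be maps on $[S]$. If every clique of $\cE$ lies in a clique of $\cE'$, then every scheme for $\cE$ is a scheme for $\cE'$. Suppose instead that a clique $\mathcal K$ of $\cE$ lies in no clique of $\cE'$, and consider the search task in which only the servers in $\mathcal K$ hold data. Then $C_0(\cE)\geq1/(|\mathcal K|\log n)$, while $C_\epsilon(\cE')=O(n^{-1/|\mathcal K|})$ for every $\epsilon\in[0,1/2)$.
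\end{corollary}

\section{Examples}
\subsection{Example: Exact Schemes at the Two Extremes}\label{sec:exact}
The fully entangled scheme for the search task is the GHZ protocol of \cite{BJK,CBW}. The servers share $n^{-1/2}\sum_i\ket i^{\otimes S}$. Server $s$ applies $\ket i\mapsto(-1)^{\W_s(i)}\ket i$ and sends its $\log n$ qubits. Alice receives $n^{-1/2}\sum_i(-1)^{\W(i)}\ket i^{\otimes S}$. She measures in a basis that contains the vectors $(\ket i^{\otimes S}\pm\ket{i+a}^{\otimes S})/\sqrt2$, and obtains a pair $e\in\mathcal M_a$ together with $\W(e)$. The encoding is unitary and every subsystem is sent, as required in \cite{YJ}.

For a classical scheme, split each position into its first $\lfloor m/2\rfloor$ and last $\lceil m/2\rceil$ coordinates. Every server sends its bits at the positions in which one of the two parts is zero. There are at most $3\sqrt n$ such positions. For the query $a=(a',a'')$, Alice uses the pair $\{(a',0),(0,a'')\}\in\mathcal M_a$.

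\subsection{Example: Three Servers with Pairwise Entanglement}
Let $\cE=(\{1,2\},\{2,3\},\{1,3\})$. The nonzero vertices of $\cP(\cE)$ are the unit vectors and $(\frac12,\frac12,\frac12)$, so
\begin{align}
\cD^*(\cE)=\{\bm\Delta\in[1,\infty)^3\mid\Delta_1\Delta_2\Delta_3\geq n\}.
\end{align}
To reach the symmetric point, each pair of servers shares $\sqrt{1-p}\ket{00}+\sqrt p\ket{11}$ at every position, with $p$ of order $n^{-1/3}$. A server marks a position when both of its qubits there equal $1$, and encodes its data bit in the sign of the mark. It marks about $np^2\approx n^{1/3}$ positions, so its message is short. All three servers mark a given position with probability $p^3\approx1/n$, so with constant probability this happens somewhere. Alice then interferes that position with its partner in her matching.

All three cliques are needed. Removing one raises $\tau$ from $3/2$ to $2$, and the cost returns to the classical order $\sqrt n$.

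\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:conv}
Fix a scheme with $q_s\leq L\Delta_s$ and $\Delta_s\geq1$, and fix $\bm\eta\in\cP(\cE)$. Our goal is a lower bound on
\begin{align}
\Lambda=n\prod_s(\Delta_s/n)^{\eta_s}.
\end{align}
We fix the value of the common randomness until Section \ref{sec:finish}. After giving Alice a purification of each $\mathcal Q_t$, we may assume that the initial state is $\ket\psi=\bigotimes_t\ket{\psi_t}$.

\subsection{Prerequisite: Finner's Inequality and Hypercontractivity}
\begin{lemma}[Finner's inequality for quantum sources]\label{lem:finner}
Suppose that each Server $s$ measures its own subsystems of $\ket\psi$ and obtains the outcome $o_s$. For all strictly positive functions $g_s$,
\begin{align}
\Ex\prod_sg_s(o_s)^{\eta_s}\leq\prod_s\big(\Ex\,g_s(o_s)\big)^{\eta_s}.
\end{align}
\end{lemma}
\begin{proof}
By Naimark's theorem we may assume that the measurements are projective. The ancillas form additional singleton cliques, which respect the constraints on $\bm\eta$ because $\eta_s\leq1$. Let $G_s$ be the positive definite observable with value $g_s(o_s)$. We must show that $\bra\psi\prod_sG_s^{\eta_s}\ket\psi\leq\prod_s\bra\psi G_s\ket\psi^{\eta_s}$.

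For positive definite $A,B$ and $\alpha\in[0,1]$, let $A\#_\alpha B=A^{1/2}(A^{-1/2}BA^{-1/2})^\alpha A^{1/2}$. This is increasing in $B$, since $x^\alpha$ is operator monotone, and it equals $A^{1-\alpha}B^\alpha$ if $A$ and $B$ commute. Fix $t$ and let $\Gamma(X)=\bra{\psi_t}X\ket{\psi_t}$, an operator on the systems of the other cliques. Ando's inequality \cite{Ando,Bhatia} states that
\begin{align}\label{eq:ando}
\Gamma(A\#_\alpha B)\preceq\Gamma(A)\#_\alpha\Gamma(B).
\end{align}
It follows from the operator Jensen inequality $\Gamma'(X^\alpha)\preceq\Gamma'(X)^\alpha$ for the unital positive map $\Gamma'(X)=\Gamma(A)^{-1/2}\Gamma(A^{1/2}XA^{1/2})\Gamma(A)^{-1/2}$, applied to $X=A^{-1/2}BA^{-1/2}$.

Let $H_1,\dots,H_k$ be positive definite operators that act on disjoint sets of subsystems, and let $\alpha_1,\dots,\alpha_k>0$ sum to $1$. We claim that
\begin{align}\label{eq:holder}
\Gamma\Big(\prod_jH_j^{\alpha_j}\Big)\preceq\prod_j\Gamma(H_j)^{\alpha_j}.
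\end{align}
This is trivial for $k=1$. For $k>1$, write the product on the left as $H_k\#_{1-\alpha_k}B$ with $B=\prod_{j<k}H_j^{\alpha_j/(1-\alpha_k)}$. Apply \eqref{eq:ando}, and then bound $\Gamma(B)$ by induction. The operators $\Gamma(H_j)$ again act on disjoint sets of subsystems, so they commute, and \eqref{eq:holder} follows.

Apply \eqref{eq:holder} to the operators $G_s$ with $s\in\cE(t)$ and $\eta_s>0$, assigning any remaining weight to the identity. The operators of servers outside $\cE(t)$ do not act on $\mathcal Q_t$ and factor out. Hence $\Gamma(\prod_sG_s^{\eta_s})\preceq\prod_s\Gamma(G_s)^{\eta_s}$. The right side has the original form with one clique fewer. Repeating this for every $t$ proves the lemma.
\end{proof}

We also use the inequality of \cite{BRW}. For every function $f$ from $\mathbb F_2^N$ to complex square matrices and every $p\in[1,2]$,
\begin{align}\label{eq:brw}
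\sum_{U\subset[N]}(p-1)^{|U|}\|\widehat f(U)\|_p^2\leq\big(\Ex_x\|f(x)\|_p^p\big)^{2/p}.
\end{align}
Weighting by a fixed state, as in the sandwiched R\'enyi divergence, gives a bound that is independent of the amount of entanglement.

\begin{lemma}[One message]\label{lem:level}
Let $\sigma(x)$, $x\in\mathbb F_2^N$, be states on $\mathcal A\mathcal R$, where $\mathcal A$ has dimension $2^q$ and the marginal $\sigma_{\mathcal R}$ does not depend on $x$. For every $\delta\in(0,1]$,
\begin{align}
\sum_U\delta^{|U|}\|\widehat\sigma(U)\|_1^2\leq2^{4\delta q}.
\end{align}
\end{lemma}
\begin{proof}
Restrict $\mathcal R$ to the support of $\sigma_{\mathcal R}$ and let $\bar\sigma=2^{-q}I\otimes\sigma_{\mathcal R}$. The state $\bar\sigma$ is the average of the conjugates of $\sigma(x)$ by the $4^q$ generalized Pauli operators on $\mathcal A$, so $\sigma(x)\preceq4^q\bar\sigma$. Put $p=1+\delta$, $\nu=\delta/(2p)$ and $f(x)=\bar\sigma^{-\nu}\sigma(x)\bar\sigma^{-\nu}$. Since $2\nu+1/p=1$, H\"older's inequality gives
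\begin{align}
\|\widehat\sigma(U)\|_1=\|\bar\sigma^\nu\widehat f(U)\bar\sigma^\nu\|_1\leq\|\widehat f(U)\|_p.
\end{align}
Also $f(x)\preceq4^q\bar\sigma^{1/p}$, so $f(x)^\delta\preceq4^{\delta q}\bar\sigma^{2\nu}$ by operator monotonicity. Therefore
\begin{align}
\|f(x)\|_p^p=\tr\big(f(x)f(x)^\delta\big)\leq4^{\delta q}\tr\big(f(x)\bar\sigma^{2\nu}\big)=4^{\delta q}.
\end{align}
Now apply \eqref{eq:brw}.
\end{proof}

\subsection{A Finner Inequality for Fourier Coefficients}
Write $x_s\in\mathbb F_2^{nL}$ for the data of Server $s$. We allow some of the $nL$ positions to be \emph{frozen}, meaning that every server's bit at those positions is fixed to some value. All remaining bits are independent and uniform, and $U$ denotes a set of unfrozen positions.

Let $\rho(x_1,\dots,x_S)$ be the state that Alice measures, and define
\begin{align}
\widehat\rho(U)=\Ex\big[\chi_U(x_1+\dots+x_S)\,\rho(x_1,\dots,x_S)\big].
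\end{align}
Let $\mathcal R_s$ consist of all initial subsystems that Server $s$ does not hold. Let $\sigma_s(x_s)$ be the state of $\mathcal A_s\mathcal R_s$ when Server $s$ has encoded and no one else has acted. Its marginal on $\mathcal R_s$ does not depend on $x_s$, so Lemma \ref{lem:level} applies to it as a function of the unfrozen bits.

\begin{lemma}[Many messages]\label{lem:fid}
For every $U$, $\ \|\widehat\rho(U)\|_1\leq\prod_s\|\widehat\sigma_s(U)\|_1^{\eta_s}$, where factors with $\eta_s=0$ are omitted.
\end{lemma}
\begin{proof}
We use two standard facts \cite[Section 3.2]{Watrous}. First, by Uhlmann's theorem, if pure states $\ket u,\ket{u'}$ have marginals $\omega,\omega'$ on a subsystem $\mathcal F$, then $\|\tr_{\mathcal F}\ket u\!\bra{u'}\|_1={\sf F}(\omega,\omega')$. Second, by the theorem of Fuchs and Caves, ${\sf F}(\omega,\omega')$ is the minimum over measurements of $\sum_o\sqrt{p(o)p'(o)}$, where $p,p'$ are the two outcome distributions.

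Let $V_{s,x}$ be a Stinespring isometry for the channel of Server $s$ on data $x$, with an environment space common to all $x$. Define the isometries
\begin{align}
V_s=\sum_x\sqrt{\Pr(x_s=x)}\,\ket x\otimes V_{s,x},\qquad V'_s=\sum_x\sqrt{\Pr(x_s=x)}\,\chi_U(x)\ket x\otimes V_{s,x}.
\end{align}
Let $\mathcal F_s$ consist of the register $\ket x$ and the environment, and let $\mathcal F=\mathcal F_1\cdots\mathcal F_S$. Put $\ket u=(\bigotimes_sV_s)\ket\psi$ and $\ket{u'}=(\bigotimes_sV_s')\ket\psi$. Denote their marginals on $\mathcal F$ by $\omega,\omega'$, and on $\mathcal F_s$ by $\omega_s,\omega_s'$. Since $\chi_U(x_1+\dots+x_S)=\prod_s\chi_U(x_s)$, we have $\tr_{\mathcal F}\ket u\!\bra{u'}=\widehat\rho(U)$. In the same way, $\tr_{\mathcal F_s}V_s\ket\psi\!\bra\psi V_s'^\dagger=\widehat\sigma_s(U)$. The marginals on $\mathcal F_s$ are unaffected by the isometries of the other servers. Hence
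\begin{align}
\|\widehat\rho(U)\|_1={\sf F}(\omega,\omega'),\qquad\|\widehat\sigma_s(U)\|_1={\sf F}(\omega_s,\omega'_s).
\end{align}

On each $\mathcal F_s$ choose a measurement whose outcome distributions $p_s,p_s'$ attain ${\sf F}(\omega_s,\omega_s')$. Let $P,P'$ be the joint distributions of the outcomes $\bm o=(o_1,\dots,o_S)$ under $\omega,\omega'$. Each of $P$ and $P'$ arises from local measurements on $\ket\psi$, so Lemma \ref{lem:finner} applies to both. For strictly positive functions $g_s$, the Cauchy--Schwarz inequality and that lemma give
\begin{align}
{\sf F}(\omega,\omega')\leq\sum_{\bm o}\sqrt{P(\bm o)P'(\bm o)}
&\leq\Big(\Ex_P\prod_sg_s^{\eta_s}\Big)^{1/2}\Big(\Ex_{P'}\prod_sg_s^{-\eta_s}\Big)^{1/2}\\
&\leq\prod_s\big(\Ex_{p_s}[g_s]\;\Ex_{p_s'}[1/g_s]\big)^{\eta_s/2}.
\end{align}
Take $g_s=\sqrt{(p_s'+\zeta)/(p_s+\zeta)}$ with $\zeta>0$. Both expectations in the $s$th factor are at most $\sum_o\sqrt{(p_s(o)+\zeta)(p_s'(o)+\zeta)}$, which tends to ${\sf F}(\omega_s,\omega_s')$ as $\zeta\to0$.
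\end{proof}

Lemmas \ref{lem:level} and \ref{lem:fid} combine as follows. Let $\gamma\in(0,1]$ be a parameter, to be chosen later.

\begin{lemma}[One pair per instance]\label{lem:pairs}
Let $D\subset[L]$ and $k\geq1$. Suppose that each instance in $D$ has at least $n^2/k$ pairs of unfrozen positions. Let $U$ be the union of one such pair from each instance in $D$, chosen uniformly and independently. Then
\begin{align}
\Ex_U\|\widehat\rho(U)\|_1\leq2^{4\gamma L}\Big(\frac{k\Lambda}{\gamma^2n}\Big)^{|D|}.
\end{align}
\end{lemma}
\begin{proof}
Each value of $U$ has size $2|D|$ and probability at most $(k/n^2)^{|D|}$. Lemma \ref{lem:level} with $\delta=\gamma/\Delta_s$ gives
\begin{align}
\Ex_U\|\widehat\sigma_s(U)\|_1^2\leq2^{4\gamma L}\Big(\frac k{\gamma^2}\Big)^{|D|}\Big(\frac{\Delta_s}n\Big)^{2|D|}.
\end{align}
Since $\sum_s\eta_s/2\leq1$, Lemma \ref{lem:fid} and H\"older's inequality give
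\begin{align}
\Ex_U\|\widehat\rho(U)\|_1\leq\prod_s\big(\Ex_U\|\widehat\sigma_s(U)\|_1^2\big)^{\eta_s/2}\leq2^{4\gamma L}\Big(\frac k{\gamma^2}\Big)^{|D|}\prod_s\Big(\frac{\Delta_s}n\Big)^{\eta_s|D|}.
\end{align}
The last product is $(\Lambda/n)^{|D|}$.
\end{proof}

\subsection{Proof of Converse}\label{sec:finish}
Let $Y_\ell=1$ if Alice's $\ell$th answer is correct, and $Y_\ell=-1$ otherwise. For each task we give a distribution on valid inputs under which
\begin{align}\label{eq:xor}
\Big|\Ex\prod_{\ell\in D}Y_\ell\Big|\leq2^{4\gamma L}\Big(\frac{2\Lambda}{\gamma^2}\Big)^{|D|}\qquad\forall D\subset[L].
\end{align}

\noindent{\bf Search task.} Take the data and the queries $a_1,\dots,a_L$ uniform and independent, with no frozen positions. Fix the queries. The pairs that Alice outputs in the instances of $D$ form a set $U$, which has $(n/2)^{|D|}$ possible values. Let $O_U$ be the sum of her POVM elements that yield $U$, each weighted by $(-1)^{\sum_{\ell\in D}c_\ell}$, where $c_\ell$ are her output bits. Then $\|O_U\|\leq1$, and the conditional expectation of $\prod_{\ell\in D}Y_\ell$ equals $\sum_U\tr(O_U\widehat\rho(U))$. Its absolute value is at most $\sum_U\|\widehat\rho(U)\|_1$.

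The matchings $\mathcal M_a$ partition the $\binom n2\geq n^2/4$ pairs of positions into classes of equal size. Averaging over the queries therefore gives the bound $(n/2)^{|D|}\,\Ex_U\|\widehat\rho(U)\|_1$, with $U$ as in Lemma \ref{lem:pairs}. That lemma with $k=4$ proves \eqref{eq:xor}.

\medskip\noindent{\bf Decision task.} Take the data, the ordered lists of pairs and the bits $b_\ell$ uniform and independent. Put $z_j^{(\ell)}=\W^{(\ell)}(e_j^{(\ell)})$ and $v^{(\ell)}=z^{(\ell)}+b_\ell\bm1$. Let $O(v)$ be the sum of Alice's POVM elements, each weighted by $(-1)^{\sum_{\ell\in D}\hat b_\ell}$, where $\hat b_\ell$ are her answers. It also depends on the pairs, and $\|O(v)\|\leq1$. Then
\begin{align}
\Ex\prod_{\ell\in D}Y_\ell=\Ex\Big[(-1)^{\sum_{\ell\in D}b_\ell}\tr\big(O(v)\,\rho(x_1,\dots,x_S)\big)\Big].
\end{align}
We use a hybrid argument. Consider one $\ell\in D$, and display only the argument of $O$ that belongs to this instance. Averaging over $b_\ell$ yields
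\begin{align}
\tfrac12\big(O(z)-O(z+\bm1)\big)=\sum_{j=1}^{n/4}\tfrac12\big(O(z+\bm1_{<j})-O(z+\bm1_{\leq j})\big),
\end{align}
where $\bm1_{<j}$ and $\bm1_{\leq j}$ are the indicator vectors of the stated coordinates. The $j$th summand is $(-1)^{z_j}$ times an operator of norm at most $1$ that does not depend on $z_j$.

Doing this in turn for every $\ell\in D$ gives $(n/4)^{|D|}$ terms, indexed by $(j_\ell)_{\ell\in D}$. Each term has the form $\Ex[\chi_U(x_1+\dots+x_S)\tr(O'\rho)]$, where $U=\bigcup_{\ell\in D}e_{j_\ell}^{(\ell)}$ and $\|O'\|\leq1$. The operator $O'$ depends on the data only through the positions of the \emph{other} pairs, in all $L$ instances.

Condition on these other pairs, on the bits $b_\ell$ with $\ell\notin D$, and on all servers' data at the positions of the other pairs. Regard those positions as frozen. Each instance in $D$ has $n/2+2$ unfrozen positions, hence at least $n^2/8$ unfrozen pairs, and $U$ is distributed as in Lemma \ref{lem:pairs}. Given $U$, the operator $O'$ is fixed and the unfrozen bits are uniform. So the conditional value of the term is at most $\Ex_U\|\widehat\rho(U)\|_1$ in absolute value. Lemma \ref{lem:pairs} with $k=8$ proves \eqref{eq:xor}.

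\medskip\noindent{\bf From parities to errors.} Inequality \eqref{eq:xor} holds for every value of the common randomness, and hence on average. Expanding the product below and using \eqref{eq:xor}, we obtain for $\lambda\in[0,1]$
\begin{align}\label{eq:mgf}
\Ex\prod_{\ell\in[L]}(1+\lambda Y_\ell)\leq2^{4\gamma L}\Big(1+\frac{2\Lambda}{\gamma^2}\Big)^L.
\end{align}
Take $\lambda=1-2\epsilon$ and let $\mu=1-h(\epsilon)$. At most $\epsilon L$ answers are wrong in expectation. By Jensen's inequality, the logarithm of the left side is therefore at least $L[(1-\epsilon)\log(2-2\epsilon)+\epsilon\log(2\epsilon)]=L\mu$. For $\epsilon=0$ the left side is $2^L$, and the same bound holds. Thus
\begin{align}
\mu\leq4\gamma+\log(1+2\Lambda/\gamma^2)\leq4\gamma+3\Lambda/\gamma^2.
\end{align}
Choosing $\gamma=\mu/8$ gives $\Lambda\geq\mu^3/384=1/\kappa$.

If $\sum_s\eta_s\geq1$, it follows that $n\prod_s(\kappa\Delta_s/n)^{\eta_s}\geq\kappa\Lambda\geq1$. If $\sum_s\eta_s<1$, then $n\prod_s(\kappa\Delta_s/n)^{\eta_s}\geq1$ already because $\kappa\Delta_s\geq1$. Hence $\kappa\bm\Delta\in\cD^*(\cE)$. \qed

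\begin{remark}[Strong converse]
With $\lambda=1$ and $\gamma=1/8$, inequality \eqref{eq:mgf} bounds the probability that all $L$ answers are correct by $\big((1+128\Lambda)/\sqrt2\big)^L$. This decays exponentially in $L$ whenever $\Lambda\leq1/384$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
In both tasks Alice holds at least $n/4$ disjoint pairs, and it suffices for her to learn $\W(e)$ for any one of them. As in the coherent-state protocol for hidden matching \cite{AL}, we spread a few excitations over many positions. Here the excitations of different cliques are combined by a coherent AND at each server.

\subsection{Prerequisite: The Dual Program}
Let $\bm\Delta\in\cD^*(\cE)$ and write $\Delta_s=n^{d_s}$. Then $\sum_s\eta_s(1-d_s)\leq1$ for all $\bm\eta\in\cP(\cE)$. By linear programming duality there are $y_0,y_1,\dots,y_T\geq0$ with
\begin{align}
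2y_0+\sum_{t\in[T]}y_t\leq1,\qquad y_0+\sum_{t:\,s\in\cE(t)}y_t\geq1-d_s\quad\forall s.
\end{align}
Set $\zeta=\epsilon/(2T)$, $r=n^{-y_0}$ and $p_t=\zeta n^{-y_t}$. Let $P_1=\prod_tp_t$ and $P_0=\prod_t(1-p_t)$. Then
\begin{align}\label{eq:params}
nr^2P_1\geq\zeta^T,\qquad nr\prod_{t:\,s\in\cE(t)}p_t\leq\Delta_s,\qquad P_0\geq1-\epsilon/2.
\end{align}

\subsection{Proof of Achievability}
The scheme consists of $R=\lceil4\zeta^{-T}\ln(4/\epsilon)\rceil$ independent copies of the following procedure, run in parallel. We first describe it with $n$ qubits per server, and then compress.

\medskip\noindent{\bf Encoding.} The common randomness selects each position independently with probability $r$. For each position, clique $t$ shares the state
\begin{align}
\sqrt{1-p_t}\,\ket{0\cdots0}+\sqrt{p_t}\,\ket{1\cdots1},
\end{align}
with one qubit per member. At a selected position $i$, Server $s$ thus holds one qubit from each of its cliques. To these qubits it applies the isometry
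\begin{align}
\ket u\mapsto\begin{cases}(-1)^{\W_s(i)}\ket1\ket{0\cdots0},&u=1\cdots1,\\ \ket0\ket u,&\text{otherwise.}\end{cases}
\end{align}
The first register is its message qubit for position $i$, and it keeps the second register. At an unselected position its message qubit is $\ket0$.

All $S$ message qubits equal $1$ only if every clique is excited. If no clique is excited, all message qubits and all kept registers are zero. If some clique is excited but all message qubits are $0$, then a member of that clique keeps a nonzero string. The state at a selected position is therefore
\begin{align}
\sqrt{P_1}\,(-1)^{\W(i)}\ket{1^S}\ket{\bm0}+\ket{0^S}\ket\xi+(\text{terms with other message strings}).
\end{align}
Here $\ket{\bm0}$ is the all-zero state of the kept registers. The vector $\ket\xi$ does not depend on the data, $\braket{\bm0|\xi}=\sqrt{P_0}$, and $Z=\braket{\xi|\xi}\in[P_0,1]$.

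\medskip\noindent{\bf Decoding.} For each of her pairs $e=\{i,j\}$ with both positions selected, Alice measures the $2S$ message qubits with the projectors onto
\begin{align}
\ket{\phi_c}=\frac{\ket{1^S}_i\ket{0^S}_j+(-1)^c\ket{0^S}_i\ket{1^S}_j}{\sqrt2},\qquad c\in\{0,1\},
\end{align}
and the projector onto their orthogonal complement. We say that the pair \emph{clicks} if she obtains one of the two values of $c$. Outcome $c$ has probability
\begin{align}
\frac{P_1}2\Big\|\ket{\bm0}\ket\xi+(-1)^{c+\W(e)}\ket\xi\ket{\bm0}\Big\|^2=P_1\big(Z+(-1)^{c+\W(e)}P_0\big).
\end{align}
Including the selection, a pair clicks with probability $2r^2P_1Z\geq r^2P_1$. Given a click, $c\neq\W(e)$ with probability $(Z-P_0)/(2Z)\leq(1-P_0)/2\leq\epsilon/4$.

The outcomes are independent across pairs and copies. Alice uses the first click in a fixed order, and takes its $c$ as the value of $\W(e)$. By \eqref{eq:params}, the probability that there is no click is at most $\exp(-Rnr^2P_1/4)\leq\epsilon/4$. So far the error probability is at most $\epsilon/2$.

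\medskip\noindent{\bf Compression.} By \eqref{eq:params}, the expected Hamming weight of the $n$ message qubits of Server $s$ in one copy is at most $\Delta_s$. Let $w_s=\lceil4SR\Delta_s/\epsilon\rceil$. The server tests whether this weight is at most $w_s$, without measuring anything more, and substitutes the all-zero string if the test fails. By Markov's inequality, the probability that any of the $SR$ tests fails is at most $\epsilon/4$.

Each server has weight exactly $1$ in both terms of $\ket{\phi_c}$. The tests therefore commute with Alice's measurements, and they increase the error probability by at most $\epsilon/4$. The strings of weight at most $w_s$ span a space of dimension at most $(n+1)^{w_s}$. Server $s$ thus sends at most $Rw_s\log(n+1)$ qubits in total. Since $\Delta_s\geq1$, this is at most $\kappa'\Delta_s\log n$ for a constant $\kappa'$ that depends only on $\epsilon,S,T$. \qed

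\section{Conclusion}
The HM-QMAC assigns to every entanglement distribution map a capacity exponent, determined by its fractional covering number. It shows that each additional entangled party can bring an exponential saving, which neither joint processing nor larger batches can make up for.

Some questions remain. Theorem \ref{thm:main} leaves a gap of order $\log n$, and its scheme has a small positive error rate. For exact computation of the search task we know the exponent when $\tau=1$ and when $\tau\geq2$. For $1<\tau<2$ we know only that the cost lies between the orders $n^{1-1/\tau}$ and $n^{1/2}$. We have also assumed that each data stream resides at one server. With replication as in \cite{YJ}, the servers' inputs are no longer independent, and Lemma \ref{lem:fid} would have to be extended.

\appendix
\section{Proofs of the Corollaries}\label{app:cor}
\noindent{\bf Corollaries \ref{cor:cap} and \ref{cor:sym}.} The maximum of $\sum_s\eta_s$ over $\cP(\cE)$ is $\min\{\tau,2\}=1/(1-\theta)$. Hence a constant tuple $(\Delta,\dots,\Delta)$ lies in $\cD^*(\cE)$ if and only if $\Delta\geq n^\theta$. Theorem \ref{thm:main}(b) gives the lower bound on the capacity.

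For the upper bound, let $\bm\Delta\in\cD_\epsilon(\cE)$ and $\Delta=\max\{1,\sum_s\Delta_s\}$. The constant tuple with entries $\Delta$ is also feasible, so Theorem \ref{thm:main}(a) gives $\kappa\Delta\geq n^\theta$. If $\tau>1$ then $\theta>0$, and $\sum_s\Delta_s\geq n^\theta/\kappa$ as soon as $n^\theta>\kappa$. Corollary \ref{cor:sym} is the case $\tau=S/\beta$.

\medskip\noindent{\bf Corollaries \ref{cor:top} and \ref{cor:threshold}.} The first bound of Corollary \ref{cor:top} comes from the GHZ scheme of Section \ref{sec:exact}. The second is Corollary \ref{cor:cap} with $\tau=S/(S-1)$. If $\tau\geq2$, then Corollary \ref{cor:cap} gives $C_\epsilon=O(n^{-1/2})$, and the classical scheme of Section \ref{sec:exact} gives $C_0\geq1/(3S\sqrt n)$. This applies in particular to $\cE^{(1)}$, so the bound on the gain follows from Corollary \ref{cor:cap}.

\medskip\noindent{\bf Corollary \ref{cor:order}.} For the first statement, each clique of $\cE'$ holds the systems of the cliques of $\cE$ assigned to it. For the second, the GHZ scheme on $\mathcal K$ gives the bound on $C_0(\cE)$. Under $\cE'$, the servers outside $\mathcal K$ have no data, so Alice may take their subsystems and apply their channels herself. What remains is an HM-QMAC on $|\mathcal K|\geq2$ servers whose cliques are the nonempty sets $\cE'(t)\cap\mathcal K$. None of these equals $\mathcal K$, so the covering number is at least $|\mathcal K|/(|\mathcal K|-1)$. Corollary \ref{cor:cap} completes the proof.

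\end{document}
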